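\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\e{\epsilon}
\def\R{\mathbb{R}}
\def\L{\mathcal{L}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large Spherical extinction of laminar flames with large non-radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the flame propagation problem
$$u_t=\Delta u \ \hbox{ in } \{u>0\},\qquad |\nabla u|=1 \ \hbox{ on } \partial\{u>0\}$$
with compactly supported initial data. We prove two theorems which say that a solution vanishes at a single point, with an asymptotically spherical free boundary and a self-similar profile. Neither assumes that the data is close to a radial function. The first holds in every dimension and for data of arbitrary shape. If the initial support has diameter $d$, then every solution which lives longer than $C_nd^2$, or spreads farther than $C_nd$, vanishes in this way. This covers all data of large amplitude. The second has no condition on size. In $\R^3$, the same conclusion holds for all data which have the symmetries of a cube or an icosahedron and decrease away from the mirrors. Its main ingredient is a rigidity theorem for self-similar profiles, which settles the convex rigidity problem of Liu, Munoz and Zhao in these symmetry classes.
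\end{abstract}

\section{Introduction}

Let $n\geq2$ and let $u_0\not\equiv0$ be a nonnegative, compactly supported Lipschitz function on $\R^n$. We are concerned with nonnegative solutions of
$$
\left\{\begin{array}{ll}
u_t=\Delta u &\hbox{in } \{u>0\}\\
|\nabla u|=1 &\hbox{on } \partial\{u>0\}\\
u(x,0)=u_0(x).
\end{array}\right.\leqno(P)
$$
This is the high activation energy model of an equidiffusional premixed flame [BL], in which $\{u>0\}$ is a pocket of fresh gas. Fix a smooth function $\beta$, positive on $(0,1)$ and zero elsewhere, with $\int\beta=1/2$. A {\it limit solution} of ($P$) is a locally uniform limit, along some sequence $\e_j\to0$, of the bounded solutions of
$$
\partial_tu_\e=\Delta u_\e-\beta_\e(u_\e),\qquad \beta_\e(z)=\e^{-1}\beta(z/\e),\leqno(P_\e)
$$
with $u_\e(\cdot,0)=u_0$. A limit solution becomes identically zero at a finite {\it extinction time} $T$. Our subject is the shape of the pocket just before this time.

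\subsection{Background}

Limit solutions were constructed by Caffarelli and V\'azquez [CV]. They need not be unique [PY]. Their monotonicity formula is due to Weiss [W], and the regularity of flat free boundaries to Andersson and Weiss [AW]. The paper [CV] also contains a self-similar solution $U$ supported in a shrinking ball; see (\ref{U}) below. Galaktionov, Hulshof and V\'azquez [GHV] showed that $U$ describes the extinction of radial solutions supported in a ball.

For non-radial solutions in dimensions $n\geq2$, the results known to us are local. Brauner, Hulshof and Lunardi [BHL] proved that $U$ is stable among classical solutions, up to translations in space and time. Abrams and Choi [AbC], whose paper is our starting point, proved spherical extinction for limit solutions whose data is a radial function plus a small perturbation with a small angular period. They ask what happens when the perturbation is not small, or not periodic.

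Liu, Munoz and Zhao [LMZ] studied classical solutions under a Type I bound on the Hessian. They showed that blow-ups are self-similar, and that the blow-up is unique if one of them is $U$. They pose as an open problem whether the profile of $U$ is the only one supported on a bounded convex set. For mean curvature flow, the corresponding statements are the theorems of Huisken [H1], [H2].

\subsection{Main difficulties}

A self-similar solution has a profile $f$ which solves
\begin{equation}\label{profile}
\L f+f=0\ \hbox{ in }\Omega=\{f>0\},\qquad |\nabla f|=1\ \hbox{ on }\partial\Omega,\qquad \L:=\Delta-x\cdot\nabla .
\end{equation}
As pointed out in [LMZ], the drift obstructs the moving plane method for (\ref{profile}), and Huisken's curvature quotient has no evident counterpart. We compare instead the direction of $-\nabla f$ with the direction of $x$, after projecting both to a plane. The quantities which measure these directions satisfy exact Neumann conditions on $\partial\Omega$. Near a radial function, a sine wave is a barrier for them. Far from a radial function it is not, and we replace it by a sine wave whose phase is shifted by its own height. This gives a barrier at every amplitude, without convexity and without any estimate on second derivatives.

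A second difficulty is that large data may produce changes of topology and loss of uniqueness before the time $T$. We therefore never use regularity of the moving free boundary. It is controlled by barriers for ($P_\e$) alone.

\subsection{Open problems}

We do not prove the full analogue of Huisken's theorem, which would say that every convex flame becomes spherical. Our rigidity argument needs two mirrors meeting at an angle of at most $\pi/4$, and a bound on the radius of the profile. It does not reach the regular tetrahedron, cubes of dimension $n\geq4$, or convex profiles without symmetry. Also, the constant in Theorem~\ref{thm1} comes from compactness and is not explicit.

\subsection{Main results}

Let $U$ be the self-similar solution which vanishes at $(0,0)$. We say that $u$ {\it vanishes at a round point} if there are $x_0\in\R^n$ and $C,\alpha>0$ such that
\begin{equation}\label{round}
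U\big(x-x_0,\,t-T+C(T-t)^{1+\alpha}\big)\leq u(x,t)\leq U\big(x-x_0,\,t-T-C(T-t)^{1+\alpha}\big)
\end{equation}
for all $x\in\R^n$ and all $t<T$ close to $T$. In this case $|u(x,t)-U(x-x_0,t-T)|=O((T-t)^{1/2+\alpha})$. Moreover, the whole free boundary at time $t$ lies between two spheres centered at $x_0$ whose radii have ratio $1+O((T-t)^\alpha)$. In all our results $\alpha$ depends only on $n$.

\begin{theorem}\label{thm1}
For every $n\geq2$ there is a constant $C_n$ with the following property. Let $u$ be any limit solution of ($P$) such that $u_0$ vanishes outside $B_d$. Then
\begin{itemize}
\item[(i)] $\{u>0\}\subset B_{C_nd}\times[0,C_nd^2]$, or
\item[(ii)] $u$ vanishes at a round point.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor1}
For every $u_0$ there is $\Lambda_0$ such that, for all $\Lambda\geq\Lambda_0$, every limit solution with data $\Lambda u_0$ vanishes at a round point.
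\end{corollary}

Let $G\subset O(n)$ be a group generated by reflections. A Lipschitz function $\phi$ is {\it $G$-decreasing} if it is $G$-invariant and $(x\cdot e)\,\partial_e\phi\leq0$ whenever the reflection in $e^\perp$ belongs to $G$. Every $G$-invariant function with convex superlevel sets is $G$-decreasing. We call $G$ {\it admissible} if it is the full symmetry group of
\begin{itemize}
\item[(a)] a regular polygon with at least four sides ($n=2$),
\item[(b)] the cube or the icosahedron ($n=3$), or
\item[(c)] the 24-cell or the 600-cell ($n=4$).
\end{itemize}

\begin{theorem}\label{thm2}
Let $G$ be a finite irreducible reflection group in $\R^n$, and let $u$ be a limit solution of ($P$) with $G$-decreasing data.
\begin{itemize}
\item[(i)] There are $c,C>0$ such that, for $t$ close to $T$ and $s=\sqrt{2(T-t)}$,
$$cs\leq\max u(\cdot,t)\leq Cs,\qquad B_{cs}\subset\{u(\cdot,t)>0\}\subset B_{Cs}.$$
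Every subsequential limit of $u(s\,\cdot,t)/s$ as $t\to T$ is a classical solution of (\ref{profile}) in a smooth bounded domain.
\item[(ii)] If $G$ is admissible, then $u$ vanishes at a round point.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm3}
Let $G$ be admissible, and let $f\in C^3(\overline\Omega)$ solve (\ref{profile}) in a smooth bounded domain $\Omega$. Suppose that $f$, extended by zero, is $G$-decreasing, or that $\Omega$ is convex and $G$-invariant. Then $f$ is the profile of $U$.
\end{theorem}

\noindent{\bf Remark 1.} In Theorem~\ref{thm1} the initial support may be disconnected, may have holes, and need not have any symmetry. No sign is imposed on $\Delta u_0$. Alternative (i) cannot be dropped, since two distant copies of $U$ burn independently and vanish at two points.

\medskip
\noindent{\bf Remark 2.} Theorem~\ref{thm2} applies, for example, to every positive multiple of ${\rm dist}(x,\R^3\setminus K)$, where $K$ is a cube or a regular octahedron, dodecahedron or icosahedron. It also applies to data with non-convex level sets. No Type I bound is assumed.

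\subsection{Outline of the paper}

Section~\ref{sec2} contains barriers and a compactness lemma. In section~\ref{sec3} we show that a solution trapped between two nearby time translates of $U$ vanishes at a round point. In section~\ref{sec4} we blow up $G$-decreasing solutions, and in section~\ref{sec5} we prove that their profiles are radial when $G$ is admissible. Theorem~\ref{thm1} is proved in section~\ref{sec6}.

\section{Preliminary lemmas and notations}\label{sec2}

\noindent$\bullet$ $B_r$ is the open ball of radius $r$ centered at $0$, and $d\gamma=e^{-|x|^2/2}dx$. The time cross sections of a space-time set $E$ are denoted by $E_t$.

\medskip
\noindent$\bullet$ $F(r)=\sum a_kr^{2k}$ is the entire radial solution of $\L F+F=0$ with $a_0>0$. Since $(2k+2)(2k+n)a_{k+1}=(2k-1)a_k$,
\begin{equation}\label{series}
\frac{F(r)}{F(0)}=1-\frac{r^2}{2n}-\frac{r^4}{8n(n+2)}-\frac{r^6}{16n(n+2)(n+4)}-\cdots,
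\end{equation}
and all further coefficients are negative. Let $R$ be the only positive zero of $F$, and normalize $F$ by $F'(R)=-1$. Let $H=F-rF'$, and note that $H\geq F(0)$.

\medskip
\noindent$\bullet$ For $t<0$ and $s=\sqrt{-2t}$, let
\begin{equation}\label{U}
V(x,t)=sF(|x|/s),\qquad U=\max\{V,0\}.
\end{equation}
Then $V$ is caloric in $\R^n\times(-\infty,0)$, and $V_t=-H(|x|/s)/s<0$. We set $U=0$ for $t\geq0$.

\medskip
\noindent$\bullet$ A {\it flame} on $[t_0,\infty)$ is a locally uniform limit $u$, in $\R^n\times[t_0,\infty)$, of nonnegative, uniformly bounded solutions $u_j$ of ($P_{\e_j}$) with $\e_j\to0$. We require that each $u_j(\cdot,t_0)$ is Lipschitz, and that $u_j(\cdot,t_0)/\e_j\to0$ uniformly outside some ball. Limit solutions are flames, and so are translates and parabolic rescalings of flames. A flame is subcaloric, and it is caloric where it is positive.

\medskip
\noindent$\bullet$ Given a flame and its approximating sequence, $E$ is the complement of the largest open set on which $u_j/\e_j\to0$ locally uniformly. It is closed and contains $\{u>0\}$.

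\medskip
The first lemma is a parabolic form of Modica's estimate [M].

\begin{lemma}\label{lip}
Let $0\leq w\leq M$ solve ($P_\e$) for $t\geq0$, with Lipschitz initial data. Then $|\nabla w|^2\leq1+M^2/t$.
\end{lemma}
\begin{proof}
Let $\mathcal B_\e(z)=\int_0^z\beta_\e$, so that $0\leq2\mathcal B_\e\leq1$. It suffices to show that
$$Q=t\big(|\nabla w|^2-2\mathcal B_\e(w)\big)+(M-w)^2-M^2\leq0.$$
Otherwise, after replacing $w$ by a limit of its spatial translates, $Q$ attains a positive maximum over some $\R^n\times[0,t_1]$. At the maximum $t>0$ and $\nabla w\neq0$. The equation $\nabla Q=0$ says that $\beta_\e+(M-w)/t$ is an eigenvalue of $D^2w$. Hence
$$Q_t-\Delta Q=-|\nabla w|^2-2\mathcal B_\e-2t\big(|D^2w|^2-\beta_\e^2\big)+2(M-w)\beta_\e<0,$$
which is impossible at a maximum.
\end{proof}

We use the following two known results.

\begin{lemma}\label{known}
{\rm(i) [CV]} If a solution of ($P_\e$) satisfies $|\nabla w|\leq L$, then $|w(x,t)-w(x,t')|\leq C|t-t'|^{1/2}$, with $C$ independent of $\e$.

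{\rm(ii) [DS, Theorem 1.2], [KN]} Let $w\geq0$ be a viscosity solution of $\Delta w=h$ in $\{w>0\}$, $|\nabla w|=g$ on $\partial\{w>0\}$, where $h$ is bounded and continuous and $g>0$ is smooth. If $\partial\{w>0\}$ is locally a Lipschitz graph, then it is $C^{1,\alpha}$. If $h$ is a smooth function of $x$ and $w$, then the free boundary is smooth and $w$ is smooth up to it.
\end{lemma}

In (ii) the free boundary condition has the following meaning. Let $\varphi\in C^2$ vanish at a free boundary point, with $\nabla\varphi\neq0$. If $\varphi_+$ touches $w$ there from above (from below), then $|\nabla\varphi|\geq g$ (respectively $|\nabla\varphi|\leq g$) at that point.

Next we turn classical barriers into barriers for ($P_\e$) by composing them with one-dimensional profiles. This device is standard; see [CV], [LVW] and [K].

\begin{lemma}\label{barrier}
Let $u$ be a flame, let $D$ be a bounded open set, and let $\psi$ be smooth on $Q=\overline D\times[t_1,t_2]$. Denote by $\partial_pQ$ the parabolic boundary of $Q$.
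\begin{itemize}
\item[(i)] Suppose $\psi_t\leq\Delta\psi$ in a neighborhood of $\{\psi\geq0\}$, $|\nabla\psi|>1$ on $\{\psi=0\}$, and $\psi<u$ on $\partial_pQ$. Then $\psi\leq u$ in $Q$.
\item[(ii)] Suppose $\psi_t\geq\Delta\psi$, $|\nabla\psi|<1$ on $\{\psi=0\}$, and $u<\psi$ on $E\cap\partial_pQ$. Then $u\leq\psi_+$ in $Q$, and $\psi\geq0$ at the points of $E$ interior to $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $g''=\Lambda\beta(g)$ with $g(z)=z$ for $z\geq1$, so that $(g')^2=1-2\Lambda\int_g^1\beta$. The function $\Psi_j=\e_jg(\psi/\e_j)$ satisfies
\begin{equation}\label{lift}
(\partial_t-\Delta)\Psi_j+\beta_{\e_j}(\Psi_j)=g'\cdot(\psi_t-\Delta\psi)+(1-\Lambda|\nabla\psi|^2)\,\beta_{\e_j}(\Psi_j).
\end{equation}

For (i), choose $\Lambda<1$ with $\Lambda|\nabla\psi|^2\geq1$ near $\{\psi=0\}$. Then $g'\geq\sqrt{1-\Lambda}$, and the last term of (\ref{lift}) is supported in $\{|\psi|\leq C\e_j\}$. So for large $j$, $\Psi_j$ is a subsolution where it is positive. It converges uniformly to $\psi_+-\sqrt{1-\Lambda}\,\psi_-$, which is less than $u$ on $\partial_pQ$. By comparison $\Psi_j\leq u_j$.

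For (ii), let $a>0$ be small and let $\Lambda=(2\int_a^1\beta)^{-1}$. Then $\Lambda|\nabla\psi|^2\leq1$ near $\{\psi=0\}$. Since $\beta(a)>0$, the function $g$ reaches the value $a$ with zero slope at a finite point. Redefine $g=a$ to the left of this point. Then $\Psi_j$ is a $C^{1,1}$ supersolution for large $j$. The compact set $\partial_pQ\cap\{\psi\leq u\}$ does not meet $E$, so $u_j\leq a\e_j\leq\Psi_j$ near it. On the rest of $\partial_pQ$ we have $u_j<\psi=\Psi_j$. Hence $u_j\leq\Psi_j$ in $Q$. Since $a$ is arbitrarily small, both conclusions follow.
\end{proof}

The proof of (ii) also works in all of $\R^n$ for the functions $\psi=C-x\cdot e/2$, where $|e|=1$ and $C$ is large. Thus for every flame there is $L$ such that $u_j/\e_j\to0$ uniformly in $\{|x|\geq L,\ t\geq t_0\}$. In particular, the restriction of a flame to later times is a flame.

By a {\it smooth star-shaped domain} we mean a set $\{\varrho<1\}$, where $\varrho$ is homogeneous of degree one, and is smooth and positive away from $0$.

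\begin{lemma}\label{clear}
Let $u$ be a flame.
\begin{itemize}
\item[(i)] If $u$ vanishes outside a smooth star-shaped domain $D$ for all $t$ in an open interval containing $t_*$, then $E_{t_*}\subset\overline D$.
\item[(ii)] Suppose that $u(\cdot,t_1)\leq M$ and that $u(\cdot,t_1)$ vanishes outside $B_r$. Then for every $\eta>0$, $E_t\subset B_{r+\eta}$ for $t>t_1$ close to $t_1$. Moreover $E_t\subset\overline B_{r+2M}$ for all $t>t_1$.
\item[(iii)] There is $c(r)>0$ such that, if $M\leq c(r)$ in (ii), then $u(\cdot,t_1+1/4)\equiv0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D=\{\varrho<1\}$, and suppose that $u(\cdot,t_1)=0$ outside $D$. Fix $0<\eta<1$, and fix $L>2$ with $E\subset\{\varrho<L\}$. For $0<h\leq1$, let $\ell$ be the linear function with $\ell(t_1)=L$ and $\ell(t_1+h)=1+\eta$. In $\{1\leq\varrho\leq L\}$ consider
$$\psi=\frac{c_0}{K}\Big(1-e^{K(\varrho(x)-\ell(t))}\Big),\qquad K=C_0/h .$$
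We have $\psi_t-\Delta\psi=c_0e^{K(\varrho-\ell)}(\ell'+K|\nabla\varrho|^2+\Delta\varrho)\geq0$ if $C_0$ is large, and $|\nabla\psi|<1$ on $\{\psi=0\}$ if $c_0$ is small. Also $\psi>c_1h$ on $\partial D$. These constants do not depend on $h$. Therefore Lemma~\ref{barrier} gives the implication
\begin{equation}\label{sweep}
u\leq c_1h\ \hbox{ on }\partial D\times[t_1,t_1+h]\quad\Longrightarrow\quad E_{t_1+(1-\eta/L)h}\subset(1+2\eta)\overline D .
\end{equation}

This proves (i), by choosing $h$ small and $t_1=t_*-(1-\eta/L)h$. For (ii), let $D$ be a ball slightly larger than $B_r$. Since $u$ is subcaloric, $u\leq Ce^{-c/h}$ on $\partial D\times[t_1,t_1+h]$. So (\ref{sweep}) applies for all small $h$, and the first assertion follows. For the second, use the barriers $M+\eta+(r+\eta-x\cdot e)/2$, $|e|=1$, starting shortly after $t_1$.

For (iii), let $K=8(r+2)$ and $c(r)=1/(4K)$. Then $E_t\subset B_{r+1}$ for $t>t_1$. The caloric function
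$$\frac1{2K}\Big(1-e^{K(x_1-r-2+K(t-t_1))}\Big)$$
has slope $1/2$ on its zero set. On $B_{r+1}$ it exceeds $c(r)$ for $t$ close to $t_1$, and it is negative at $t=t_1+1/4$. Now apply Lemma~\ref{barrier}.
\end{proof}

\begin{lemma}\label{compact}
Let $u^k$ be flames on $[t_0,\infty)$ such that $u^k(\cdot,t_0)\leq M$ and $u^k(\cdot,t_0)$ vanishes outside $B_r$. Then a subsequence converges locally uniformly for $t>t_0$ to a function $u$, which is a flame on $[t_1,\infty)$ for every $t_1>t_0$. If $u$ vanishes outside a ball $B$ for $t$ near $t_*>t_0$, then any neighborhood of $\overline B$ contains the support of $u^k(\cdot,t_*)$ for large $k$.
\end{lemma}
\begin{proof}
Convergence follows from Lemmas~\ref{lip} and~\ref{known}(i). For each $k$ choose an approximation $u^k_j$ of $u^k$ with $\e_j\leq1/k$ and $|u_j^k-u^k|\leq1/k$ for $t_0\leq t\leq t_0+k$. By Lemma~\ref{clear}(ii) we may also require $u^k_j(\cdot,t_1)\leq\e_j/k$ outside $B_{r+2M+1}$. This diagonal sequence shows that $u$ is a flame.

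If $u^k(x_k,t_*)>0$, we may require in addition that $u_j^k(x_k,t_*)\geq\e_j$. The points $x_k$ are bounded, and their limit points belong to the set $E_{t_*}$ of the diagonal sequence. This set lies in $\overline B$ by Lemma~\ref{clear}(i).
\end{proof}

\section{Improvement on roundness}\label{sec3}

In this section we extend the stability of $U$, proved for classical solutions in [BHL], to flames. The argument is an improvement of flatness in the spirit of [S] and [DS].

\medskip
\noindent$\bullet$ A flame is {\it $\delta$-round} if, at time $t=-1/2$,
\begin{equation}\label{trap}
U(x,t+\delta)\leq u(x,t)\leq U(x,t-\delta)\qquad\hbox{for all }x.
\end{equation}

Each inequality in (\ref{trap}) persists for all $t\geq-1/2$. To see this, apply Lemma~\ref{barrier} to $(1\pm\eta)V(x,t\pm\delta')$, where $\delta'>\delta$ and $\eta$ is small. For the upper barrier, start shortly after $-1/2$ and use Lemma~\ref{clear}(ii). The upper barrier with $\delta$ large also shows that every flame has a finite extinction time.

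Let $\mu=-F''(R)=R-(n-1)/R$. The linearization of ($P$) at $U$ leads to the self-adjoint problem
\begin{equation}\label{eig}
-\L w=\sigma w\ \hbox{ in }B_R,\qquad w_r=\mu w\ \hbox{ on }\partial B_R .
\end{equation}
By separation of variables, each eigenfunction extends to a solution of $-\L w=\sigma w$ in $\R^n$. Then $s^\sigma w(x/s)$ is caloric in $\R^n\times(-\infty,0)$. If $W$ is a finite sum of such caloric functions, the boundary condition in (\ref{eig}) gives
\begin{equation}\label{slope}
|\nabla(V+\delta W)|=1+O(\delta^2)\quad\hbox{on }\{V+\delta W=0\},
\end{equation}
uniformly on compact sets.

The next lemma is known ([BHL], [LMZ]). We include a short proof, based on an explicit solution which is also used in [LMZ].

\begin{lemma}\label{gap}
Problem (\ref{eig}) has the eigenfunction $H$ with $\sigma=-1$, and the eigenfunctions $\partial_iF$ with $\sigma=0$. All remaining eigenvalues are at least some $\sigma_*>1$.
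\end{lemma}
\begin{proof}
The first assertion is a direct computation. The radial factors $H$ and $P=-F'$ are positive, so they give the lowest eigenvalues for spherical harmonics of degree $0$ and $1$. Every other radial factor of these degrees vanishes at some $r_0\in(0,R)$. Its eigenvalue is then larger than the first Dirichlet eigenvalue of $-\L$ in $B_R$, which is $1$.

Now let $Z=nP/r-F$, which is positive for $r>0$ by (\ref{series}). The function $Z\,x_1x_2/r^2=(\partial_1-x_1)\partial_2F$ solves $-\L w=w$. By (\ref{series}) we have $P'>P/r$, and at $r=R$ this says $R^2>n$. Hence
$$Z'(R)-\mu Z(R)=1-n/R^2>0.$$
Let $\varphi>0$ be the first radial factor of degree $\ell\geq2$. Green's formula gives
$$\int_{B_R}\Big(\sigma-1-\frac{\ell(\ell+n-2)-2n}{r^2}\Big)\varphi Z\,d\gamma=\int_{\partial B_R}\varphi\,(Z'-\mu Z)\,e^{-R^2/2}>0 .$$
So $\sigma>1$. Since the spectrum is discrete, the lemma follows.
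\end{proof}

\begin{lemma}\label{improve}
There are dimensional constants $\lambda\in(0,1/4)$ and $\delta_0,C>0$ such that the following holds. If $u$ is $\delta$-round with $0<\delta\leq\delta_0$, then
$$\lambda^{-1}u(\xi+\lambda x,\ \vartheta+\lambda^2t)$$
is $\delta/2$-round for some $(\xi,\vartheta)$ with $|\xi|+|\vartheta|\leq C\delta$.
\end{lemma}
\begin{proof}
1. {\it The linear problem.} Let $t_1=-1/8$ and $t_2=-\lambda^2/2$. For $g\in L^2(B_R)$, expand $gH$ in eigenfunctions of (\ref{eig}). Let $W[g]$ be the corresponding sum of caloric functions, normalized by $W[g](x,t_1)=-g(2x)V_t(x,t_1)$. By Lemma~\ref{gap} and parabolic smoothing,
\begin{equation}\label{lin}
\big|W[g]+A\,V_t+B\cdot\nabla V\big|\leq C_0\lambda^{\sigma_*}\|g\|_{L^2}\quad\hbox{on }\overline B_{\lambda R}\times\{t_2\}.
\end{equation}
Here $A\in\R$ and $B\in\R^n$ depend linearly on $g$, we have $|A|+|B|\leq C_0\|g\|_{L^2}$, and $C_0$ does not depend on $\lambda$.

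\medskip
2. {\it Barriers.} Suppose that the lemma fails for a sequence of $\delta$-round flames with $\delta\to0$. The functions $(u-V)/\delta$ are caloric and bounded by $-V_t+o(1)$ on compact subsets of $\{V>0,\ t>-1/2\}$. Along a subsequence, they converge at time $t_1$ locally uniformly to $-g(2x)V_t$, where $g$ is continuous in $B_R$ and $|g|\leq1$.

Finite sums of eigenfunctions are dense in $C(\overline B_R)$. So we can choose $g^\pm$ such that $g^\pm H$ are finite sums of eigenfunctions and
$$g^-<g<g^+\ \hbox{ in }B_R,\qquad\pm g^\pm>1\ \hbox{ on }\partial B_R,\qquad\|g^\pm-g\|_{L^2}\leq\lambda^{\sigma_*+1}.$$
On $\overline B_{R+1}\times[t_1,t_2/2]$ define the caloric functions
$$\psi^\pm=(1\mp\delta^{3/2})\big(V+\delta W[g^\pm]\big).$$
By (\ref{slope}), their slopes on their zero sets are $1\mp\delta^{3/2}+O(\delta^2)$.

We check the ordering at time $t_1$, for small $\delta$. On compact subsets of $B_{R/2}$ we have $\psi^-<u<\psi^+$ by the choice of $g^\pm$. In a fixed neighborhood of $\partial B_{R/2}$, the condition $\pm g^\pm>1$ gives
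$$\psi^-<V(\cdot,t_1+\delta),\qquad V(\cdot,t_1-\delta)<\psi^+ .$$
Farther out, $\psi^-<0$. Finally, (\ref{trap}) and Lemma~\ref{clear}(i) show that $0\leq u\leq V(\cdot,t_1-\delta)$ on $E_{t_1}$. On the lateral boundary $\psi^-<0$, and there are no points of $E$. Hence Lemma~\ref{barrier} yields
\begin{equation}\label{between}
\psi^-\leq u\leq(\psi^+)_+\qquad\hbox{for }t_1\leq t\leq t_2/2 .
\end{equation}

\medskip
3. {\it The new center.} Let $A$ and $B$ belong to $g$, and put $\vartheta=\delta A$, $\xi=\delta B$. Apply (\ref{lin}) to $g$ and to $g^\pm-g$, and recall that $|V_t|\leq C/\lambda$ on $\overline B_{\lambda R}\times\{t_2\}$. We find that, for $x$ in a fixed neighborhood of $\overline B_{\lambda R}$,
$$|\psi^\pm(\xi+x,\vartheta+t_2)-V(x,t_2)|\leq C_1\lambda^{\sigma_*}\delta+o(\delta),$$
with a dimensional constant $C_1$. On the other hand, since $H\geq F(0)$,
$$\pm\big(V(x,t_2\mp\lambda^2\delta/2)-V(x,t_2)\big)\geq F(0)\lambda\delta/2-o(\delta).$$
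Fix $\lambda$ so that $C_1\lambda^{\sigma_*-1}<F(0)/2$. Outside this neighborhood, $\psi^\pm$ and the translates of $V$ are all negative. So (\ref{between}) gives
$$U(x,t_2+\lambda^2\delta/2)\leq u(\xi+x,\vartheta+t_2)\leq U(x,t_2-\lambda^2\delta/2)$$
for small $\delta$. This is the conclusion of the lemma, and we have a contradiction.
\end{proof}

\begin{proposition}\label{open}
{\rm(i)} Every $\delta_0$-round flame vanishes at a round point.

{\rm(ii)} Let $u^k\to u$ as in Lemma~\ref{compact}. If $u$ vanishes at a round point at a time $T>t_0$, then $u^k$ vanishes at a round point for all large $k$.
\end{proposition}
\begin{proof}
(i) Iterating Lemma~\ref{improve}, we obtain points $(x_m,T_m)$ with
$$|x_{m+1}-x_m|\leq C2^{-m}\lambda^m,\qquad|T_{m+1}-T_m|\leq C2^{-m}\lambda^{2m},$$
such that $u$ lies between the two functions $U(x-x_m,\,t-T_m\pm\delta_02^{-m}\lambda^{2m})$ for $t\geq T_m-\lambda^{2m}/2$. Let $(x_0,T)$ be the limit of these points. Given $t$ close to $T$, choose $m$ with $\lambda^{2m+2}<4(T-t)\leq\lambda^{2m}$. Since $|\nabla V|\leq Cs|V_t|$ for $|x|\leq2Rs$, we can replace $(x_m,T_m)$ by $(x_0,T)$ at the cost of a further time shift $C2^{-m}\lambda^{2m}$. This gives (\ref{round}) with $\lambda^{2\alpha}=1/2$.

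(ii) After a translation and a rescaling, $u$ satisfies (\ref{trap}) with $\delta=\delta_0/2$ for $-1\leq t\leq-1/4$. By Lemma~\ref{compact}, for large $k$ the supports of $u^k(\cdot,-1/2)$ lie in a fixed compact subset of $\{U(\cdot,-1/2-\delta_0)>0\}$. Since $V_t<0$, uniform convergence shows that $u^k$ is $\delta_0$-round.
\end{proof}

\section{Blow-up of symmetric flames; Regularity of profiles}\label{sec4}

Let $G$ be a finite irreducible reflection group with closed chamber $\mathcal C$, and let
$$\kappa=\min\{x\cdot y:\ x,y\in\mathcal C,\ |x|=|y|=1\}.$$
Irreducibility implies $\kappa>0$. If $\phi$ is $G$-decreasing, then $-\nabla\phi\in\mathcal C$ almost everywhere in $\mathcal C$. Consequently
\begin{equation}\label{cone}
-x\cdot\nabla\phi\geq\kappa|x||\nabla\phi|,\qquad\hbox{and}\qquad\phi(x)\leq\phi(y)\ \hbox{ whenever }|y|\leq\kappa|x|.
\end{equation}
For the second statement we may take $x,y\in\mathcal C$. Then $p\cdot(x-y)\geq0$ for all $p\in\mathcal C$, so $\phi$ does not increase along the segment from $y$ to $x$. In this section we also allow $G=O(n)$, for which (\ref{cone}) holds with $\kappa=1$.

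If $u_0$ is $G$-decreasing, then so is $u_\e(\cdot,t)$. Indeed, $\partial_eu_\e$ solves a linear parabolic equation and vanishes on the mirror $e^\perp$. So Theorem~\ref{thm2}(i) is contained in the next proposition.

\begin{proposition}\label{blowup}
Let $u\not\equiv0$ be a flame which is $G$-decreasing at each time, with extinction time $T$. Then the bounds in Theorem~\ref{thm2}(i) hold. Every sequence $s_k\to0$ has a subsequence along which
$$u^k(x,t)=s_k^{-1}u(s_kx,\,T+s_k^2t)$$
converges, as in Lemma~\ref{compact} with $t_0=-2$, to $\hat u=\sqrt{-2t}\,f(x/\sqrt{-2t})$. Here $f$ is $G$-decreasing, $\Omega=\{f>0\}$ is a smooth bounded domain containing $0$, and $f\in C^\infty(\overline\Omega)$ solves (\ref{profile}).
\end{proposition}
\begin{proof}
Let $s=\sqrt{2(T-t)}=e^{-\tau}$ and $v(x,\tau)=u(sx,t)/s$. By Lemmas~\ref{lip} and~\ref{known}(i), and since $u(\cdot,T)=0$, both $v$ and $\nabla v$ are bounded for large $\tau$. In $\{v>0\}$ we have $v_\tau=\L v+v$.

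\medskip
1. {\it Size of the support.} Let $\varphi>0$ be the first Dirichlet eigenfunction of $-\L$ in $B_{R+1}$. Its eigenvalue is $1-\nu$ for some $\nu>0$. The function $I(\tau)=\int_{B_{R+1}}v\varphi\,d\gamma$ is bounded.

Call $\tau$ {\it good} if $v(\cdot,\tau)$ has a zero in $\overline B_{R+1}$. Good times form a closed set. At a good time $v$ vanishes outside $B_{(R+1)/\kappa}$, by (\ref{cone}). The rescaled flame with data $v(\cdot,\tau)$ lives for time $1/2$, so Lemma~\ref{clear}(iii) gives $v(0,\tau)=\max v(\cdot,\tau)\geq c$. Hence $I(\tau)\geq c'$ at good times.

On an interval without good times, $I>0$ and $I'\geq\nu I$. It follows that there are arbitrarily large good times, and that the gaps between them have bounded length. Applying Lemma~\ref{clear}(ii) from the preceding good time, we see that the support of $v(\cdot,\tau)$ is bounded uniformly for large $\tau$. Then Lemma~\ref{clear}(iii) gives $v(0,\tau)\geq c$ for all large $\tau$. Together with the gradient bound, this proves the bounds in Theorem~\ref{thm2}(i). In particular Lemma~\ref{compact} applies to $u^k$.

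\medskip
2. {\it Self-similarity.} We use the monotonicity formula of [W]. Let $v_j$ be the rescaled approximations of $u$, and let
$$J_j(\tau)=\int\Big(|\nabla v_j|^2-v_j^2+2\mathcal B_{\e_j}(e^{-\tau}v_j)\Big)d\gamma .$$
Differentiating and using the equation, we get $J_j'\leq-2\int(\partial_\tau v_j)^2d\gamma$. Also $\limsup_j|J_j(\tau)|\leq C$, with $C$ independent of $\tau$. Hence $\int^\infty\!\int v_\tau^2\,d\gamma\,d\tau<\infty$. So every limit $\hat u$ has the stated form. Its profile $f$ is Lipschitz and $G$-decreasing, and satisfies $B_c\subset\Omega\subset B_C$ and $\L f+f=0$ in $\Omega$.

\medskip
3. {\it The free boundary condition.} By (\ref{cone}), near each $x_0\neq0$ the function $f$ is nonincreasing in an open cone of directions around $x_0$. So $\partial\Omega$ is a Lipschitz radial graph, and $\overline\Omega$ can be approximated from outside by smooth star-shaped domains. By Lemma~\ref{clear}(i), the set $E$ of $\hat u$ satisfies $E_t=\sqrt{-2t}\,\overline\Omega$ for $t$ near $-1/2$.

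Let $x_0\in\partial\Omega$, and let $\varphi$ be a smooth test function with $\varphi(x_0)=0$ and $\nabla\varphi(x_0)\neq0$. Write $X=(x,t)$, $X_0=(x_0,-1/2)$ and $\Phi=\sqrt{-2t}\,\varphi(x/\sqrt{-2t})$. Consider
$$\psi^\pm=\Phi\pm\big(\eta\Phi-K\Phi^2+|X-X_0|^2-\eta'\big).$$
Fix a small $\eta>0$. Next fix $K$ so large that $\pm(\partial_t-\Delta)\psi^\pm>0$ at $X_0$. Then fix a small cylinder around $X_0$ on which these inequalities hold and $K|\Phi|<\eta$. Finally let $\eta'>0$ be small.

Suppose $\varphi_+$ touches $f$ from above at $x_0$ and $|\nabla\varphi(x_0)|<1$. Then $0\leq\hat u\leq\Phi$ on $E$ near $X_0$, so Lemma~\ref{barrier}(ii) applies to $\psi^+$. It gives $\hat u=0$ near $X_0$, a contradiction. Suppose $\varphi_+$ touches $f$ from below and $|\nabla\varphi(x_0)|>1$. Then Lemma~\ref{barrier}(i) applies to $\psi^-$ and gives $\hat u(X_0)\geq\eta'$, again a contradiction. Thus $|\nabla f|=1$ on $\partial\Omega$ in the viscosity sense.

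The function $w=e^{-|x|^2/4}f$ therefore solves $\Delta w=(|x|^2/4-n/2-1)w$ in $\Omega$, with $|\nabla w|=e^{-|x|^2/4}$ on $\partial\Omega$. Lemma~\ref{known}(ii) completes the proof.
\end{proof}

\begin{corollary}\label{radial}
If one of the profiles $f$ in Proposition~\ref{blowup} is radial, then $u$ vanishes at a round point. In particular this holds when $G=O(n)$.
\end{corollary}
\begin{proof}
A radial profile which is smooth at $0$ is a multiple of $F$ in $\Omega$, and the boundary condition gives $f=F_+$. So $\hat u=U$. By Proposition~\ref{open}(ii) some $u^k$ vanishes at a round point, and hence so does $u$.
\end{proof}

\section{Radial symmetry of profiles}\label{sec5}

The following proposition is the main step of the paper. It holds in every dimension. For self-shrinking curves, the analogous information comes from the period of an ordinary differential equation [AL]. Here no such reduction is available, and we use a maximum principle.

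\begin{proposition}\label{rigid}
Let $f\in C^3(\overline\Omega)$ solve (\ref{profile}) in a smooth bounded domain $\Omega\subset\R^n$, and write $x'=(x_1,x_2)$. Suppose that $f$ is $G_q$-decreasing, where $G_q$ is the dihedral group of order $2q$ acting on $x'$, and $q\geq4$. If $|x'|\leq15/4$ in $\Omega$, then $x_1\partial_2f-x_2\partial_1f\equiv0$.
\end{proposition}
\begin{proof}
1. {\it Equations for the angles.} Since $|\nabla f|=1$ on $\partial\Omega$, the outer normal $\nu=-\nabla f$ is an eigenvector of $D^2f$. So for some function $\mu$ on $\partial\Omega$,
\begin{equation}\label{jacobi}
\L(\nabla f)=0\ \hbox{ in }\Omega,\qquad\partial_\nu\nabla f=\mu\nabla f\ \hbox{ on }\partial\Omega .
\end{equation}
Let $e^\perp$ be a mirror of $G_q$. Since $\Omega$ is bounded, $\partial_ef$ does not vanish identically on any component of $\Omega\cap\{x\cdot e>0\}$. By (\ref{jacobi}), the strong maximum principle and Hopf's lemma, $\partial_ef<0$ in $\overline\Omega\cap\{x\cdot e>0\}$. Hence $(\partial_1f,\partial_2f)\neq0$ in $\overline\Omega$ wherever $x'\neq0$.

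Write
$$x_1+ix_2=|x'|e^{i\phi},\qquad-(\partial_1f+i\partial_2f)=p\,e^{i\theta},\quad p>0.$$
Let $\Sigma$ be the part of $\overline\Omega$ between two adjacent mirrors, say $0\leq\phi\leq\pi/q$. Since $f$ is $G_q$-decreasing, $0\leq\theta\leq\pi/q$ in $\Sigma$, and $\theta=\phi$ on the mirrors. Let
$$\omega=(-\sin\theta,\cos\theta,0,\dots,0),\qquad Y=x\cdot\omega=|x'|\sin(\phi-\theta),\qquad S=|x'|\cos(\phi-\theta).$$
Then
\begin{equation}\label{gradY}
\nabla Y=\omega-S\nabla\theta .
\end{equation}
We have $pY=x_1\partial_2f-x_2\partial_1f$, so $\L(pY)=-pY$. Also $\L(pe^{i\theta})=0$, which gives $\L p=p|\nabla\theta|^2$. In terms of the operator $\mathcal M=\L+2\nabla\log p\cdot\nabla$, we obtain
\begin{equation}\label{angles}
\mathcal M\theta=0,\qquad\mathcal MY=-(1+|\nabla\theta|^2)\,Y .
\end{equation}
By (\ref{jacobi}), (\ref{gradY}) and $\omega\cdot\nu=0$,
\begin{equation}\label{neumann}
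\partial_\nu\theta=\partial_\nu Y=0\quad\hbox{on }\partial\Omega .
\end{equation}
We must show that $Y\equiv0$ in $\Sigma$. Reflecting the coordinates so as to exchange the two mirrors changes the sign of $Y$. So we assume that $Y>0$ somewhere, and derive a contradiction.

\medskip
2. {\it The barrier.} Fix $k>0$ with $125/8<k^2<16$, and let
$$c=\frac4{25},\qquad\eta_0=\frac12\Big(\frac\pi k-\frac\pi4\Big)>0,\qquad\eta=\eta_0+\theta+cY .$$
Since $c|x'|\leq3/5$, the number $\theta+cY$ lies between $\theta$ and $\phi$. Hence $\eta_0\leq\eta\leq\pi/k-\eta_0$, and $\sin k\eta$ is bounded below by a positive constant. The quotient $Y/\sin k\eta$ is therefore continuous on $\Sigma$, and it vanishes on the mirrors, including the axis $\{x'=0\}$. It attains a maximum $a>0$ at a point $x^*$ away from the mirrors.

The function $Z=Y-a\sin k\eta$ has a local maximum at $x^*$, relative to $\overline\Omega$. Thus $\nabla Z=0$ and $D^2Z\leq0$ at $x^*$. By (\ref{neumann}), this remains true when $x^*\in\partial\Omega$. From now on all quantities are evaluated at $x^*$.

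Let $\xi=ak\cos k\eta=kY\cot k\eta$ and $m=1-c\xi$. From $\nabla Z=0$ and (\ref{gradY}),
$$\nabla Y=\xi\nabla\eta,\qquad\nabla\theta=m\nabla\eta,\qquad\omega=(\xi+Sm)\nabla\eta .$$
In particular $(\xi+Sm)^2|\nabla\eta|^2=1$. By (\ref{angles}),
$$0\geq\mathcal MZ=m\,\mathcal MY+k^2Y|\nabla\eta|^2=Y|\nabla\eta|^2\Big(k^2-m\big((\xi+Sm)^2+m^2\big)\Big).$$
It follows that $m>0$. With $b=S+\xi/m$, we obtain
\begin{equation}\label{key}
m^3(1+b^2)\geq k^2>\frac{125}8 .
\end{equation}

\medskip
3. {\it Proof that $b\geq0$.} We have $mb=S+\xi(1-cS)$ with $S>0$ and $cS\leq3/5$. So we may assume $\xi<0$. Then $\zeta:=\pi/k-\eta$ satisfies $0<k\zeta<\pi/2$. Let $\delta=\phi-\theta\in(0,\pi/4]$. Since $\phi\leq\pi/4<\pi/k-\eta_0$,
$$\zeta\geq\delta-cY\geq\tfrac25\delta .$$
In particular $k\zeta\geq\delta$. The function $(\tan z-z)/z^3$ is increasing on $(0,\pi/2)$, and therefore
$$\frac{\tan k\zeta}k-\zeta\geq\frac1k\Big(\frac{2k}5\Big)^3(\tan\delta-\delta)\geq\tan\delta-\delta .$$
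Since $\tan\delta=Y/S$, we get
$$\frac{\tan k\zeta}k\geq\tan\delta-cY=\frac{Y(1-cS)}S .$$
Hence $-\xi=kY/\tan k\zeta\leq S/(1-cS)$, which says that $b\geq0$.

\medskip
4. {\it Conclusion.} From $m=1-c\xi$ and $cS\leq3/5$,
$$\frac1m=1+c(b-S)\geq\frac25\Big(1+\frac{2b}5\Big).$$
For $b\geq0$ we have
$$\Big(1+\frac{2b}5\Big)^3-(1+b^2)=\frac b{125}\,(8b^2-65b+150)\geq0,$$
because $65^2<4\cdot8\cdot150$. So $m^3(1+b^2)\leq125/8$. This contradicts (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose first that $\Omega$ is convex and $G$-invariant. Then $f$ is $G$-invariant, since it is a first Dirichlet eigenfunction. For each mirror $e^\perp$, we have $\partial_ef=-\nu\cdot e\leq0$ on $\partial\Omega\cap\{x\cdot e>0\}$ and $\partial_ef=0$ on the mirror. By (\ref{jacobi}) and the maximum principle, $f$ is $G$-decreasing. So it suffices to treat $G$-decreasing profiles.

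The domain $\Omega$ cannot contain $\overline B_R$. Otherwise Green's formula for $f$ and $F$ in $B_R$ would give $\int_{\partial B_R}f=0$. By (\ref{cone}), it follows that $\Omega\subset B_{R/\kappa}$. For the group of a regular polytope, $\kappa$ is the ratio of the inradius to the circumradius. Evaluating the terms displayed in (\ref{series}), we find
$$
\begin{array}{lll}
n=2:&\quad R^2<4,&\quad\kappa^2\geq1/2;\\
n=3:&\quad R^2<75/16,&\quad\kappa^2\geq1/3;\\
n=4:&\quad R^2<7,&\quad\kappa^2\geq1/2 .
\end{array}
$$
For instance, when $n=3$ and $r^2=75/16$, we have $r^2/6+r^4/120+r^6/1680>0.78+0.18+0.06>1$. In each case $R/\kappa<15/4$.

Every admissible group has two mirrors which meet at an angle $\pi/q$ with $q\geq4$. By Proposition~\ref{rigid}, the space of skew-symmetric matrices $A$ with $Ax\cdot\nabla f\equiv0$ is nonzero. This space is invariant under conjugation by $G$. The action of $G$ on skew-symmetric matrices is irreducible: this is clear for $n\leq3$, and it is a theorem of Steinberg for every irreducible reflection group [B, Ch.~V, \S2, Exercise 3]. Hence $f$ is radial, and $f=F_+$.
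\end{proof}

Theorem~\ref{thm2}(ii) now follows from Proposition~\ref{blowup}, Theorem~\ref{thm3} and Corollary~\ref{radial}.

\section{Asymptotic behavior of long-lived flames}\label{sec6}

We use Aleksandrov reflection, in the way it is used for expanding fronts in [ArC] and [CG]. It makes a flame nearly radial on scales much larger than its initial support. Reflection says nothing once the flame has shrunk back to its initial size, and there Proposition~\ref{open} takes over.

\begin{lemma}\label{reflect}
Let $u$ be a limit solution such that $u_0$ vanishes outside $B_d$. Then $u(x,t)\leq u(y,t)$ whenever $|x|\geq|y|+2d$.
\end{lemma}
\begin{proof}
The hyperplane which bisects $x$ and $y$ has distance
$$\frac{|x|^2-|y|^2}{2|x-y|}\geq\frac{|x|-|y|}2\geq d$$
from the origin. So $u_0=0$ in the half-space containing $x$. In this half-space $u_\e$ lies below its reflection, by the comparison principle.
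\end{proof}

\begin{lemma}\label{survive}
There are dimensional constants $N$ and $K$ such that the following holds. If a flame satisfies $u(\cdot,t_1)\geq Kr^{-2N}$ on a closed ball of radius $r\leq1$, then $u$ is positive at the center of the ball for $t_1\leq t\leq t_1+1$.
\end{lemma}
\begin{proof}
Let the center be $0$. Put $h=r^2+t-t_1\leq2$, $z=|x|^2/h$, and $\psi=Kh^{-N}(e^{-nz}-e^{-n})$. Then
$$\psi_t-\Delta\psi=Kh^{-N-1}\Big(-N(e^{-nz}-e^{-n})+\big(2n^2-(4n^2-n)z\big)e^{-nz}\Big).$$
This is negative for $3/4\leq z\leq1$. If $N$ is large, it is also negative for $0\leq z\leq3/4$. On $\{\psi=0\}$ we have $|\nabla\psi|=2nKe^{-n}h^{-N-1/2}>1$ if $K$ is large. Lemma~\ref{barrier}(i) gives $u\geq\psi$.
\end{proof}

The next estimate does not depend on the size of the initial data.

\begin{lemma}\label{universal}
Let $u$ be a limit solution such that $u_0$ vanishes outside $B_{1/4}$ and $u(\cdot,1)\equiv0$. Then for a dimensional constant $C$, we have $u(\cdot,t)\leq Ct^{-N}$, and $u(\cdot,t)$ vanishes outside $B_C$, for all $t>0$.
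\end{lemma}
\begin{proof}
Let $t_*\in(0,1)$ maximize $t^N\max u(\cdot,t)$, and let $M=\max u(\cdot,t_*)$. We may assume $M\geq1$. Since $u(\cdot,t_*/2)\leq2^NM$, Lemma~\ref{lip} gives $|\nabla u(\cdot,t_*)|\leq CM/\sqrt{t_*}$. So $u(\cdot,t_*)\geq M/2$ on a ball of radius $r=c\sqrt{t_*}$. Since $u(\cdot,1)\equiv0$, Lemma~\ref{survive} forces $M/2<Kr^{-2N}$. This proves the first bound.

By Lemmas~\ref{reflect} and~\ref{survive}, for $|x|\geq1$ and all $t\geq0$,
$$u(x,t)\leq\min_{\overline B_{1/2}}u(\cdot,t)<4^NK .$$
By Lemma~\ref{clear}(ii), $E_t\subset B_{1/2}$ for small $t>0$. Starting from such a time, apply Lemma~\ref{barrier}(ii) to $\psi=4^NK+(1-x\cdot e)/2$, $|e|=1$, in the intersection of $\{x\cdot e>1\}$ with a large ball. We obtain $u=0$ for $x\cdot e\geq1+2\cdot4^NK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We claim that there is $C_0\geq16$ such that $T\geq C_0d^2$ implies alternative (ii). Given the claim, suppose $T<C_0d^2$. Then Lemma~\ref{universal}, applied at the scale $\sqrt{C_0}\,d$, gives alternative (i).

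Suppose the claim fails. After rescaling, there are limit solutions $u^k$ with extinction time $1$, whose data vanish outside $B_{d_k}$ with $d_k\to0$, and none of which vanishes at a round point. By Lemma~\ref{universal}, we can apply Lemma~\ref{compact} with $t_0=1/4$. So a subsequence converges to a flame $u$ on $[1/2,\infty)$.

Since $u^k(\cdot,3/4)\not\equiv0$, Lemma~\ref{clear}(iii) gives $\max u^k(\cdot,1/2)\geq c$. Hence $u\not\equiv0$. By Lemma~\ref{reflect}, $u(x,t)\leq u(y,t)$ whenever $|x|>|y|$. Thus $u$ is $O(n)$-decreasing, and it vanishes at a round point by Corollary~\ref{radial}. By Proposition~\ref{open}(ii), so does $u^k$ for large $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Rescale so that $u_0$ vanishes outside $B_d$ with $C_nd^2<1$. The function $u_0$ has a positive minimum on some small closed ball. By Lemma~\ref{survive}, for large $\Lambda$ every limit solution with data $\Lambda u_0$ is nonzero at time $1$. This excludes alternative (i) of Theorem~\ref{thm1}.
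\end{proof}

\end{document}
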